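# A short proof of the classification of radial solutions to a Hardy–Hénon equation with sublinear absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iagar and Laurençot recently classified the decreasing radial solutions of $\Delta v+|x|^\sigma v-v^{1/m}=0$ for $m>1$ and $\max\{-N,-2\}<\sigma<0$, and showed that exactly one of them has an interface. We give a short, self-contained proof of their theorem in the full range of parameters. For uniqueness, we dilate one solution and compare its logarithmic derivative with that of another. A Wronskian shows that the two cannot touch. No linearized equation or Pohozaev identity is needed.

## 1. Introduction

Throughout,
$$N\ge 1,\qquad m>1,\qquad q:=1/m\in(0,1),\qquad \max\{-N,-2\}<\sigma<0 .$$
Radial solutions of $\Delta v+|x|^\sigma v-v^q=0$ lead to the Cauchy problem
$$
(r^{N-1}V')'=r^{N-1}\big(V^q-r^\sigma V\big),\qquad V(0)=a>0,\qquad \lim_{r\to0}r^{N-1}V'(r)=0. \tag{1}
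$$
A solution on $[0,\rho)$ is understood to belong to $C([0,\rho))\cap C^2((0,\rho))$. Values at the right endpoint are understood as limits. We prove the following result, which is the main theorem (Theorem 2.1) of [4].

**Theorem (Iagar–Laurençot).** *For every $a>0$, problem (1) has a unique maximal positive solution $V=V(\cdot\,;a)$, and*
$$R(a):=\sup\{\rho>0:\ V>0 \text{ and } V'<0 \text{ on }(0,\rho)\}$$
*is positive and finite. There is a unique $a_*\in(0,\infty)$ such that, at $r=R(a)$:*

1. *$V=V'=0$ if $a=a_*$;*
2. *$V=0$ and $V'<0$ if $a>a_*$;*
3. *$V>0$, $V'=0$ and $V''>0$ if $0<a<a_*$.*

In [4], this theorem is used to deduce two further uniqueness results: one, up to scaling, for the non-negative extremal of a Caffarelli–Kohn–Nirenberg inequality, and one for a self-similar blow-up profile of $\partial_tu=\Delta u^m+|x|^\sigma u^m$.

**Previous results.** For the autonomous equation ($\sigma=0$), uniqueness is classical; see Cortázar–Elgueta–Felmer [2] and Serrin–Tang [7]. Zhang and Zhang [10] recently extended it to sign-changing solutions. For $\sigma<0$, Iagar and Laurençot constructed a solution of type 1 by variational methods in [3], and then proved the theorem in [4].

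To our knowledge, theirs is the only proof so far. It studies the variation $\partial_aV$ with six auxiliary functions of energy, Pohozaev and Wronskian type, following Tang [9]. It shows that $\partial_aV$ vanishes exactly once and tends to $-\infty$ at the interface. It also needs a comparison principle near the interface, the continuation of solutions through their zeros, differentiability in $a$ for the singular problem, and the existence theorem of [3].

**What is new.** Our contribution is the proof, which uses none of the ingredients just listed except for one Wronskian. The new step is Lemma 1, a first-contact argument for logarithmic derivatives under dilation. It gives uniqueness directly (Section 2). Existence and the classification follow by shooting with positive solutions only (Section 3). The only outside tools are calculus, the contraction principle and the basic theory of smooth ODEs. As a by-product, $R$ is strictly decreasing on $[a_*,\infty)$ (Section 4).

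**Credit.** First-contact arguments along a one-parameter family are instances of Serrin's sweeping principle. For self-similar profiles they are often applied to rescalings of the profile itself, as in [5, Section 4.4]; here we sweep the logarithmic derivative instead. The quantity $-ru'/u$ is central to Kwong's analysis of the linearized equation [6]. Monotonicity of the quotient of two solutions is also the key step in Shioji–Watanabe [8], where it comes from a generalized Pohozaev identity. The shooting scheme is that of Berestycki–Lions–Peletier [1]. Two short computations are the same as in [4] and are repeated in full: the behaviour (2) at an interface, and the sign of $V''$ in case 3.

## 2. At most one solution has an interface

Call $v$ an *arc* if it solves (1), for some $a>0$, on a bounded interval $[0,R_v)$, with $v>0$ and $v'<0$ on $(0,R_v)$. We say that $v$ *has an interface* if also $v(R_v)=v'(R_v)=0$.

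### Behaviour at the endpoints

Let $v$ be an arc. Integrating (1) gives $v'(r)\sim -v(0)\,r^{1+\sigma}/(N+\sigma)$ as $r\to0$. Hence
$$g_v(r):=-\,r^{1+\sigma}\,\frac{v(r)}{v'(r)}$$
extends to a positive continuous function on $[0,R_v)$. Its value $g_v(0)=N+\sigma$ is the same for all arcs.

Suppose that $v$ has an interface. By l'Hôpital's rule and (1),
$$
\lim_{r\to R_v}\frac{(r^{N-1}v')^2}{v^{1+q}}
=\lim_{r\to R_v}\frac{2\,r^{2N-2}\,(1-r^\sigma v^{1-q})}{1+q}=\frac{2R_v^{2N-2}}{1+q}.
$$
With $\kappa:=(1-q)/\sqrt{2(1+q)}$, this says that, as $r\to R_v$,
$$
\big(v^{(1-q)/2}\big)'\to-\kappa,\qquad\text{and hence}\qquad v^{(1-q)/2}\sim\kappa\,(R_v-r). \tag{2}
$$
Taking the quotient of these two relations shows that $g_v(R_v)=0$.

### Dilation

Let $u$ and $v$ be arcs, and put $T:=\min\{1,R_u/R_v\}$. For $0<t\le T$, the function
$$u_t(r):=t^{-2/(1-q)}\,u(tr)$$
is positive on $[0,R_v)$ and satisfies
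$$(r^{N-1}u_t')'=r^{N-1}\big(u_t^q-t^{2+\sigma}r^\sigma u_t\big).$$
Therefore, on $(0,R_v)$, the Wronskian
$$W_t:=r^{N-1}\big(v\,u_t'-u_t\,v'\big)=-r^{N-1}u_t^2\,\Big(\frac v{u_t}\Big)'$$
satisfies $W_t(0+)=0$ and
$$
W_t'=r^{N-1}u_t\,v^q\,\Phi_t,\qquad
\Phi_t:=\Big[\Big(\frac{v}{u_t}\Big)^{1-q}-1\Big]+\big(1-t^{2+\sigma}\big)\,r^\sigma v^{1-q}. \tag{3}
$$

**Lemma 1.** *If $g_v(R_v)=0$, then $v/u_T$ is non-increasing on $(0,R_v)$.*

*Proof.* Consider the quotient of the logarithmic derivatives,
$$
F(t,r):=\frac{u_t'(r)/u_t(r)}{v'(r)/v(r)}=t^{2+\sigma}\,\frac{g_v(r)}{g_u(tr)},
\qquad\text{so that}\qquad W_t=r^{N-1}u_t\,|v'|\,(1-F).
$$
The second expression for $F$ is continuous on $[0,T)\times[0,R_v]$, since $tr<R_u$ there. On this set,
$$F(0,r)=0,\qquad F(t,0)=t^{2+\sigma}<1,\qquad F(t,R_v)=0 .$$

We claim that $F<1$ throughout. If not, the continuous function $t\mapsto\max_rF(t,r)$ equals $1$ at some $t\in(0,T)$, and this maximum is attained at an interior point $r_0\in(0,R_v)$. Then $W_t\ge0$ on $(0,R_v)$ and $W_t(r_0)=0$. Hence $W_t'(r_0)=0$, that is, $\Phi_t(r_0)=0$.

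Since $W_t\ge0$, the quotient $v/u_t$ is non-increasing. Moreover, $t<1$ and $r^\sigma v^{1-q}$ is strictly decreasing. So $\Phi_t$ is strictly decreasing, and thus negative on $(r_0,R_v)$. By (3), $W_t<0$ on $(r_0,R_v)$, a contradiction.

Therefore, for every $t\in(0,T)$, we have $W_t>0$, so $v/u_t$ is decreasing on $(0,R_v)$. Now let $t\uparrow T$. ∎

**Proposition 2.** *At most one arc has an interface.*

*Proof.* Suppose that $u$ and $v$ both have an interface, with $R_u\le R_v$. Then $T=R_u/R_v$. By (2), as $r\to R_v$,
$$u_T(r)^{(1-q)/2}\sim T^{-1}\kappa\,(R_u-Tr)=\kappa\,(R_v-r)\sim v(r)^{(1-q)/2}.$$
Thus $v/u_T\to1$ at $R_v$, and Lemma 1 gives $v\ge u_T$ on $(0,R_v)$. Both summands of $\Phi_T$ in (3) are therefore non-negative. Since $W_T$ vanishes at $0$ and at $R_v$, both summands vanish identically. Hence $T=1$ and $v=u$. ∎

## 3. Shooting and proof of the theorem

Put $V=ay$ and $\lambda=a^{q-1}$. Then (1) becomes
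$$
(r^{N-1}y')'=r^{N-1}\big(\lambda y^q-r^\sigma y\big),\qquad y(0)=1,\qquad \lim_{r\to0}r^{N-1}y'(r)=0. \tag{4}
$$
We also allow $\lambda=0$, which corresponds to $a=\infty$. For positive continuous $y$, integration shows that (4) is equivalent to
$$
y(r)=1-\int_0^r s^{1+\sigma}h(s)\,ds,\qquad
h(r):=\int_0^1\tau^{N-1}\big(\tau^\sigma y(r\tau)-\lambda\, r^{-\sigma}y(r\tau)^q\big)\,d\tau. \tag{5}
$$
Here $h$ is continuous, $h(0)=1/(N+\sigma)$, and $y'=-r^{1+\sigma}h$.

### Existence, uniqueness and continuity in $\lambda$

Let $\lambda$ range over a bounded interval, and let $0<\delta\le1$. On the ball $\|y-1\|_\infty\le\frac12$ of $C([0,\delta])$, the map $(y,\lambda)\mapsto h$ is bounded and Lipschitz, uniformly in $\delta$, because $-N<\sigma<0$. The first integral in (5) contributes a factor $\delta^{2+\sigma}/(2+\sigma)$. So for all small $\delta$, (5) is the fixed point equation of a contraction of this ball, uniformly in $\lambda$. This gives a unique solution near $r=0$, depending continuously on $\lambda$.

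In the region $r>0$, $y>0$, equation (4) is a smooth ODE. Hence there is a unique maximal positive solution $y_\lambda$. Since $h(0)>0$,
$$R_\lambda:=\sup\{\rho>0:\ y_\lambda>0\text{ and }y_\lambda'<0\text{ on }(0,\rho)\}$$
belongs to $(0,\infty]$. We will use two continuity properties, in which $b>0$.

- **(C1)** If $y_{\lambda_0}$ is defined and positive on $[0,b]$, then so is $y_\lambda$ for $\lambda$ near $\lambda_0$. As $\lambda\to\lambda_0$, we have $y_\lambda\to y_{\lambda_0}$ uniformly on $[0,b]$ and $y_\lambda'(b)\to y_{\lambda_0}'(b)$.
- **(C2)** If $b<R_{\lambda_0}$, then $b<R_\lambda$ for $\lambda$ near $\lambda_0$.

Property (C1) follows from the contraction on $[0,\delta]$ and standard continuous dependence beyond $\delta$. For (C2), note that $b<R_\lambda$ means that $y$ and $h$ are both positive on $[0,b]$. By (C1) and (5), both converge uniformly there as $\lambda\to\lambda_0$.

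**Lemma 3.** *$R_\lambda<\infty$ for every $\lambda\ge0$, and $R_\lambda\to0$ as $\lambda\to\infty$.*

*Proof.* Write $y=y_\lambda$. First let $\lambda>0$, put $r_1:=(2/\lambda)^{1/|\sigma|}$, and suppose that $r_1<b<R_\lambda$. On $[r_1,b]$ we have $r^\sigma\le\lambda/2$, $y\le y^q$ and $y'<0$, so (4) gives $y''\ge\lambda y^q/2$. Multiplying by $-2y'$ and integrating over $(r,b)$, we get
$$y'(r)^2\ge\lambda\int_{y(b)}^{y(r)}z^q\,dz\ge\frac\lambda2\,\big(y(r)-y(b)\big)^{1+q},\qquad r_1\le r<b .$$
Separating variables yields $b-r_1\le\sqrt{2/\lambda}\,\int_0^1z^{-(1+q)/2}\,dz$. Consequently,
$$R_\lambda\le\Big(\frac2\lambda\Big)^{1/|\sigma|}+\frac{2}{1-q}\Big(\frac2\lambda\Big)^{1/2}.$$

Now let $\lambda=0$ and suppose that $R_0=\infty$. Since $y$ decreases, (5) gives $h\ge y/(N+\sigma)$. Hence $y(r)\le\exp(-c\,r^{2+\sigma})$ for some $c>0$. On the other hand, $r^{N-1}|y'|$ increases by (4), so
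$$y(r)\ge y(r)-y(r+1)\ge|y'(1)|\,(r+1)^{1-N}\qquad\text{for } r\ge1.$$
These two bounds are incompatible for large $r$. ∎

### The three alternatives

By monotonicity and (5), $y=y_\lambda$ and $y'$ have finite limits at $R=R_\lambda$, with $y(R)\ge0\ge y'(R)$. If $y(R)>0$, the solution continues past $R$, and the definition of $R$ forces $y'(R)=0$. Thus $[0,\infty)$ is the disjoint union of
$$
\begin{aligned}
\mathcal A&:=\{\lambda:\ y(R)=0,\ y'(R)<0\},\\
\mathcal B&:=\{\lambda:\ y(R)=0,\ y'(R)=0\},\\
\mathcal C&:=\{\lambda:\ y(R)>0,\ y'(R)=0\}.
\end{aligned}
$$

**Lemma 4.** *If $\lambda\in\mathcal C$, then $y''(R)>0$. The set $\mathcal C$ is open in $[0,\infty)$ and contains all large $\lambda$.*

*Proof.* For $\lambda\in\mathcal C$, integrating (4) gives
$$0=\int_0^R r^{N-1}y^q\,\big(\lambda-r^\sigma y^{1-q}\big)\,dr .$$
The last factor is strictly increasing, so it is positive at $R$. Then $y''(R)>0$ by (4).

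Hence there is $b>R$ such that $y>0$ on $[0,b]$ and $y'(b)>0$. By (C1), both properties persist for nearby parameters, which therefore belong to $\mathcal C$.

Finally, for every $\lambda$ we have $h\le1/(N+\sigma)$ on $[0,R]$. So (5) gives
$$y(R)\ge1-\frac{R^{2+\sigma}}{(2+\sigma)(N+\sigma)},$$
which is positive for large $\lambda$ by Lemma 3. ∎

**Lemma 5.** *The set $\mathcal A$ is open in $[0,\infty)$ and contains $0$.*

*Proof.* For $\lambda=0$, (5) gives $h(R)>0$, so $0\in\mathcal A$.

Let $\lambda_0\in\mathcal A$. Choose $b<R_{\lambda_0}$ so close to $R_{\lambda_0}$ that
$$b^{N-1}y_\lambda'(b)+(b+1)^{N-1}\big(\lambda\,y_\lambda(b)^q+y_\lambda(b)\big)<0$$
holds for $\lambda=\lambda_0$. By (C1) and (C2), this inequality and $b<R_\lambda$ both hold for all $\lambda$ near $\lambda_0$. For such $\lambda$, and for $b\le r\le\min\{R_\lambda,b+1\}$, integrating (4) gives
$$r^{N-1}y_\lambda'(r)\le b^{N-1}y_\lambda'(b)+(b+1)^{N-1}\lambda\,y_\lambda(b)^q<-(b+1)^{N-1}y_\lambda(b).$$
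Thus $y_\lambda'(r)<-y_\lambda(b)$ on this interval. If $R_\lambda\ge b+1$, this would give $y_\lambda(b+1)<0$, which is impossible. So $R_\lambda<b+1$ and $y_\lambda'(R_\lambda)<0$, that is, $\lambda\in\mathcal A$. ∎

**Proof of the Theorem.** We have shown that $V(\cdot\,;a)=a\,y_\lambda$, with $\lambda=a^{q-1}$, is the unique maximal positive solution of (1), and that $R(a)=R_\lambda\in(0,\infty)$.

The sets $\mathcal A$ and $\mathcal C$ are disjoint, non-empty and open in the connected set $[0,\infty)$. So $\mathcal B$ is non-empty. Since $0\notin\mathcal B$, Proposition 2 shows that $\mathcal B=\{\lambda_*\}$ for some $\lambda_*>0$.

By connectedness again, each of the intervals $[0,\lambda_*)$ and $(\lambda_*,\infty)$ lies entirely in $\mathcal A$ or entirely in $\mathcal C$. Lemmas 4 and 5 then give
$$\mathcal A=[0,\lambda_*),\qquad \mathcal C=(\lambda_*,\infty).$$
Since $a\mapsto a^{q-1}$ is decreasing, statements 1–3 hold with $a_*:=\lambda_*^{-1/(1-q)}$. The sign of $V''$ in statement 3 comes from Lemma 4. ∎

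## 4. A by-product

**Corollary 6.** *The function $R$ is strictly decreasing on $[a_*,\infty)$.*

*Proof.* Suppose that $a_*\le a_1<a_2$ and $R(a_1)\le R(a_2)$. Take the arcs $v=V(\cdot\,;a_1)$ on $[0,R(a_1))$ and $u=V(\cdot\,;a_2)$ on $[0,R(a_2))$, so that $T=1$. We have $g_v(R_v)=0$, by (2) if $a_1=a_*$ and by statement 2 of the theorem otherwise. Lemma 1 gives $W_1\ge0$ and $v/u\le a_1/a_2<1$. But then $\Phi_1<0$, and (3) gives $W_1<0$, a contradiction. ∎
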